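\documentclass{amsart}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[CR manifolds with independent coefficients]
{Cauchy-Riemann manifolds with algebraically independent coefficients
are nonalgebraizable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Forstneri\v c's theorem that most germs of generic
real analytic CR manifolds of positive CR dimension have no transverse
holomorphic embedding, convergent or formal, into a real algebraic CR manifold
of the same codimension. Applying a derivation of the field $\mathbf{R}$ to the
embedding equation, we show that no such embedding exists when the Taylor
coefficients of the manifold are algebraically independent over $\mathbf{Q}$.
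\end{abstract}

\maketitle

\section*{INTRODUCTION}
Let $M\subset\mathbf{C}^n$ be a real submanifold of codimension $d\ge1$ with
real analytic local defining functions $\rho_1,\ldots,\rho_d$. One calls $M$ a
{\it generic Cauchy-Riemann (CR) manifold}, of CR dimension $m=n-d$, when the
forms $\partial\rho_j$ are linearly independent over $\mathbf{C}$. It is
{\it real algebraic} when each $\rho_j$ can be chosen to satisfy an equation
$P(X,\rho_j(X))=0$, where $P$ is a nonzero real polynomial and $X$ stands for
the real coordinates. Polynomial defining functions are a special case.
A germ is {\it algebraizable} if a local biholomorphism carries it onto a real
algebraic one.

Nonalgebraizable germs were found by Ebenfelt \cite{E}, by Huang, Ji and Yau
\cite{HJY}, and by Gaussier and Merker \cite{GM}, among others.
Following work on embeddings into spheres \cite{F86}, \cite{Fa},
Forstneri\v c \cite{F04} proved that for $m\ge1$ the germs which embed
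transversely into a real algebraic CR manifold of the same codimension form a
set of the first category. For hyperquadric targets, Zaitsev \cite{Z} and
Kossovskiy and Xiao \cite{KX} later obtained finer, effective obstructions by
much longer computations with Segre varieties. As far as we know, the proof in
\cite{F04} has remained the simplest one. It normalizes the target and the
embedding, solves the resulting equation by iteration, parametrizes the jets
of the solutions by polynomial maps, and covers the images of these maps by
countably many local analytic sets.

In this note we prove Forstneri\v c's theorem (theorem 1.2) without any of these
steps. We show that {\em a generic CR manifold of positive CR dimension whose
Taylor coefficients are algebraically independent over $\mathbf{Q}$ has no
transverse holomorphic embedding, even a formal one, into a real algebraic CR
manifold of positive codimension}. The exceptional set is thus the same for all
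targets, and it is visibly of the first category. The proof consists in
differentiating the embedding equation once, by a derivation which acts on the
coefficients instead of the variables. As the equation is never solved, the
codimension of the target is irrelevant, and a few more lines remove
transversality as well (remark 2.1).

We retain from \cite{F86} and \cite{F04} Poincar\'e's remark \cite{P} that a
series in $2m+d$ variables has eventually more coefficients than any fixed
number of series in $m+d$ variables. Here it serves only to solve a homogeneous
linear system. The use of derivations to turn algebraic dependence into linear
dependence is classical; see \cite{ZS}, and Ax \cite{A} for a well-known
application. Transcendental coefficients of power series are treated as
variables, in a different algebraization problem, by Rond \cite{R}.

\section{The main result}
Let $n=m+d$, with coordinates $z=x+iy\in\mathbf{C}^m$ and
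$w=u+iv\in\mathbf{C}^d$, and put $\xi=(x,y,u)\in\mathbf{R}^{n+m}$. In suitable
coordinates, a germ of a generic real analytic CR manifold is a graph
$$
   M=\{v=r(\xi)\},\qquad
   r_j(\xi)=\sum_{|\mu|\ge2}c_{j,\mu}\,\xi^\mu\quad(j=1,\ldots,d),  \eqno(1)
$$
with real coefficients $c_{j,\mu}$. As in \cite{F04}, we write $\mathcal{R}$
for the Fr\'echet space of all formal series $r=(r_1,\ldots,r_d)$ of this
form, with coefficientwise convergence. For $t>0$ we write $\mathcal{R}^t$ for
the Banach space of those with $\sum|c_{j,\mu}|\,t^{|\mu|}<+\infty$, normed by
this sum. The lowest degree occurring in a series $\phi$, or in a tuple of
series, is denoted by $\ord\phi$, with $\ord 0=+\infty$.

\begin{definition}
The germ (1) is {\it embeddable into an algebraic model\/} if
$M=F^{-1}(M')$ for some real algebraic CR manifold $M'\subset\mathbf{C}^N$ of
codimension $d$ and some germ of a holomorphic embedding
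$F\colon(\mathbf{C}^n,0)\to\mathbf{C}^N$ transverse to $M'$. It is
{\it formally embeddable\/} if the same holds for a formal holomorphic
embedding $F$, in the sense that the pullbacks of the $d$ defining functions of
$M'$ generate the ideal $(v_1-r_1,\ldots,v_d-r_d)$.
\end{definition}

A convergent or formal change of coordinates in the source can be absorbed in
$F$, and after a translation of the target we have $F(0)=0$. We regard $F$ as
a $2N$-tuple of real series in $(\xi,v)$. In both cases of the definition, if
$\rho$ is one of the algebraic defining functions of $M'$, then the scalar
series $R=\rho\circ F$ satisfies
$$
   R(\xi,r(\xi))=0,\qquad dR(0)\ne0.                                 \eqno(2)
$$
Nothing more about the embedding will be used.

\begin{theorem}[Forstneri\v c]
Assume $m\ge1$ and $t>0$. The series $r\in\mathcal{R}^t$ for which the germ
{\rm (1)} is embeddable, or formally embeddable, into an algebraic model form a
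set of the first category in $\mathcal{R}^t$. The formally embeddable series
$r\in\mathcal{R}$ form a set of the first category in $\mathcal{R}$.
\end{theorem}

\begin{proof}
Let $\mathcal{E}$ be the set of all $r$ whose coefficients are algebraically
dependent over $\mathbf{Q}$. It is the union of the zero sets of countably many
nonzero polynomials, each involving finitely many of the $c_{j,\mu}$. Each zero
set is closed, and it has no interior because one can leave it by an
arbitrarily small change of finitely many coefficients. This holds in
$\mathcal{R}$ and in $\mathcal{R}^t$ alike. It therefore suffices to show that
(2) is impossible for $r\notin\mathcal{E}$.

A {\it derivation} of $\mathbf{R}$ is an additive map
$D\colon\mathbf{R}\to\mathbf{R}$ with $D(ab)=a\,Db+b\,Da$. Derivations form a
real vector space, and their values on an algebraically independent set can be
prescribed at will. (Enlarge the set to a transcendence basis $B$, define $D$
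on $\mathbf{Q}(B)$ by partial differentiation, and recall that in
characteristic zero a derivation extends to every algebraic extension
\cite[Ch.~II, \S17]{ZS}.) We let $D$ act on power series coefficient by
coefficient. If $\psi$ is a tuple of series without constant terms, the Leibniz
rule applied to each monomial of $\phi$ gives the chain rule
$$
   D(\phi\circ\psi)=(D\phi)\circ\psi+(\phi'\circ\psi)\cdot D\psi,    \eqno(3)
$$
where $\phi'$ is the usual gradient.

Suppose now that $r\notin\mathcal{E}$ satisfies (2). Since $\ord r\ge2$, the
identity in (2) gives $R_\xi(0)=0$, so $R_{v_j}(0)\ne0$ for some $j$. Take a
nonzero real polynomial $P(X,T)$ of least degree in $T$ with $P(X,\rho(X))=0$;
by minimality, $P_T(X,\rho(X))$ is not the zero series. Let
$S_k\subset\mathbf{R}$ consist of the coefficients of $P$ and the real and
imaginary parts of the coefficients of degree $\le k$ of the holomorphic series
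$F(z,w)$. This set has at most $C+2N(k+1)^n$ elements, with $C$ independent
of $k$.

For $2\le|\mu|\le k$ choose a derivation $D_\mu$ which equals $1$ on
$c_{j,\mu}$ and $0$ on all other coefficients of $r$. The number of these $\mu$
is a polynomial in $k$ of degree $n+m>n$, so for large $k$ it exceeds the size
of $S_k$. Some nontrivial real linear combination $D=\sum\lambda_\mu D_\mu$
then vanishes on $S_k$. By construction, $Dr_i=0$ for $i\ne j$, while
$$
   h:=Dr_j=\sum_{2\le|\mu|\le k}\lambda_\mu\,\xi^\mu
   \quad\hbox{satisfies}\quad \ord h\le k.                           \eqno(4)
$$

Applying (3) to $P(X,\rho)=0$ gives $P_T(X,\rho)\,D\rho=0$, whence $D\rho=0$.
Also $\ord DF>k$, because the coefficients of degree $\le k$ of $F$, as a real
series in $(\xi,v)$, are integer linear combinations of elements of $S_k$.
Thus $DR=(\rho'\circ F)\cdot DF$ has order $>k$. Finally, applying (3) to
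$R(\xi,r(\xi))=0$ gives
$$
   R_{v_j}(\xi,r(\xi))\,h(\xi)=-(DR)(\xi,r(\xi)).                    \eqno(5)
$$
The right side has order $>k$. The left side has order $\le k$ by (4), since
$R_{v_j}(0)\ne0$. This contradiction proves the theorem.
\end{proof}

\section{Remarks and open problems}

\begin{remark}
Transversality can be dropped. {\em Let $m\ge1$ and $r\notin\mathcal{E}$, let
$F\colon(\mathbf{C}^n,0)\to(\mathbf{C}^N,0)$ be any formal holomorphic map, and
let $\rho$ be a germ at $0$ of a real algebraic function. If $R=\rho\circ F$
vanishes on $M$, then $R=0$.}

Suppose that $R\ne0$. Then $R(\xi,r(\xi)+s)$ is a nonzero series in $(\xi,s)$,
so by Taylor's formula some $v$-derivative of $R$ does not vanish on $M$.
Hence there are $\gamma$ and $j$ such that $Q=\partial_v^\gamma R$ vanishes on
$M$, while $Q_{v_j}(\xi,r(\xi))$ has finite order $l$. Choose $k$ and $D$ as
above, but with $D$ vanishing on $S_{k+l+|\gamma|}$; the size of this set is
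still bounded by a polynomial of degree $n$ in $k$. Then
$DQ=\partial_v^\gamma DR$ has order $>k+l$. This contradicts (5) with $Q$ in
place of $R$, whose left side has order $\le k+l$.

In particular, for $r\in\mathcal{R}^t\setminus\mathcal{E}$, a germ at $0$ of a
holomorphic map which sends $M$ into a real algebraic set or manifold sends a
whole neighborhood of $0$ into it. If the target is a strongly pseudoconvex
hypersurface, it contains no nonconstant holomorphic disc, and so the map is
constant. This gives an affirmative answer to Problem 2.3 of \cite{F04}, with
constant maps excluded. That problem was first answered, in terms of
embeddings, by Zaitsev \cite{Z}.
\end{remark}

\begin{remark}
The proof yields explicit examples for all $m,d\ge1$. List the coefficients
$c_{j,\mu}$ in order of nondecreasing $|\mu|$, and set the $\nu$-th one equal
to $\exp(-\nu^2\sqrt{p_\nu})$, where $p_\nu$ is the $\nu$-th prime. The
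exponents are algebraic numbers which are linearly independent over
$\mathbf{Q}$, so their exponentials are algebraically independent by the
Lindemann--Weierstrass theorem \cite[Theorem 1.4]{B}. Hence
$r\notin\mathcal{E}$. The $\nu$-th coefficient has $|\mu|\le\nu+1$, so
$r\in\mathcal{R}^t$ for every $t>0$. Explicit nonembeddable hypersurfaces of
another kind, defined by lacunary series, are given in \cite{Z}.
\end{remark}

\begin{problem}
The order $k$ in the proof depends on the target, so the argument does not
reach CR embeddings of a fixed finite smoothness. Does theorem 1.2 remain true
for them? This question goes back to Problem 2.4 of \cite{F04}.
\end{problem}

\end{document}
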